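\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem,tikz}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\enspace\ignorespaces}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}

\title{A Short Proof of the $\tfrac32k+c$ Bound\\ for Crossing-Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek recently showed that the crossing number of a $k$-crossing-critical graph exceeds $\tfrac32k$ by at most an absolute constant. We give a simpler proof. Their global counting over marked trees is replaced by an application of Menger's theorem inside a single vertex set of bounded size.
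\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\crn(G)$ for the crossing number of a graph $G$, the minimum number of crossings over its drawings in the plane. We call $G$ \emph{$k$-crossing-critical} when its crossing number is at least $k$ and falls below $k$ on deleting any edge. For the structure of such graphs see Bokal, Oporowski, Richter and Salazar~\cite{BORS} and Dvo\v{r}\'ak, Hlin\v{e}n\'y and Mohar~\cite{DHM}.

Deleting one edge may save many crossings, so a $k$-crossing-critical graph can have crossing number larger than $k$. Richter and Thomassen~\cite{RT} proved the upper bound $\tfrac52k+16$ and conjectured $k+O(\sqrt k)$. Fox and T\'oth~\cite{FT} confirmed the conjecture for dense graphs. Balogh, Lea\~nos and Salazar~\cite{BLS} reached $\tfrac32k+O(1)$ for $2$-connected graphs in which every vertex has at least three neighbours and whose size is large in terms of $k$. For all graphs, Bar\'at and T\'oth~\cite{BT} obtained $2k+O(\sqrt k)$. The best general bound is the following theorem of Choi, Gauci, Hlin\v{e}n\'y, Masa\v{r}\'ik and Wesolek, which we reprove.

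\begin{theorem}[\cite{CGHMW}]\label{thm:main}
For some absolute constant $c$, the inequality $\crn(G)\le\tfrac32k+c$ holds for all integers $k\ge1$ and all $k$-crossing-critical graphs $G$.
\end{theorem}

As in~\cite{CGHMW}, the proof covers multigraphs. Our graphs are finite and loopless, and parallel edges are counted separately. For $A\subseteq V(G)$, let $H_A$ be the set of edges with at least one end in $A$, and let the \emph{boundary} $\partial A$ be the set of edges with exactly one end in $A$. We say that the edges of $\partial A$ \emph{leave} $A$. The set $A$ is \emph{connected} if it is nonempty and $G[A]$ is connected.

\paragraph{Idea of the proof.}
A smallest counterexample has linearly many edges and crossings. The planar separator theorem then gives a connected set $A$ with $|H_A|$ bounded, together with at most two outside vertices, such that fewer than $|A|/25$ boundary edges avoid these vertices (Lemma~\ref{lem:small}). The rest of the proof concerns this one set. The key step is that an outside vertex receives at most two edges of $\partial A$ or at most a third of them (Lemma~\ref{lem:third}). It follows that the entire boundary has fewer than $|A|/5$ edges, which forces a cycle with a chord in $G[A]$. We delete the chord, draw the rest optimally, and put the chord back along the less crossed half of the cycle.

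\paragraph{Relation to earlier proofs.}
The reduction in Section~\ref{sec:min} follows~\cite{CGHMW} and goes back in part to~\cite{RT}. Redrawing along the cheaper of two paths is the embedding method as used in~\cite{BLS}. From~\cite{CGHMW} we also take the use of separators and of chordless graphs, the idea of sliding a vertex along an edge, and the treatment of sets with two outside neighbours. The new steps are Lemmas~\ref{lem:small} and~\ref{lem:third}; the latter relies on sliding a whole set instead of one cubic vertex. They replace the probabilistic incidence bound of~\cite{CGHMW}, its analysis of sets with three boundary edges, and all of its Section~5, with the marked trees, path partitions and two rounds of counting. Besides textbook facts on connectivity and planarity, we quote only the Crossing Lemma and the separator theorem.

\section{A smallest counterexample}\label{sec:min}

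Drawings are in general position: edges are simple arcs containing no vertex in their interiors, and two edges share finitely many interior points, each a proper crossing on no third edge. To draw an edge \emph{along} a path means to follow the drawn path closely and erase any loops. Several edges drawn side by side along one arc form a \emph{bundle}. We start with two standard facts, the second due to Pach and T\'oth~\cite{PT}.

\begin{lemma}\label{lem:basic}
Let $G$ be a graph.
\begin{enumerate}
\item Let $H\subseteq E(G)$. If a drawing of $G$ has at most $x$ crossings apart from those between two edges of $H$, then $\crn(G)\le x+|H|^2$.
\item Every edge $e$ satisfies $\crn(G)<\crn(G-e)+|E(G)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If two edges of $H$ cross twice, exchange their arcs between two such crossings, separate them at these points and erase loops. This reduces the number of crossings within $H$ and creates no others. Repeat until any two edges of $H$ cross at most once.

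(ii) Add $e$ to an optimal drawing of $G-e$ with as few crossings as possible. Suppose $e$ crosses an edge $g$ twice, and let $\alpha\subseteq e$ and $\beta\subseteq g$ be the arcs between the first and last such crossings along $e$. The other edges cross $\beta$ no more often than $\alpha$, or else rerouting $g$ along $\alpha$ would improve the drawing of $G-e$. So rerouting $e$ along $\beta$, crossing $g$ at most once, saves a crossing. Hence $e$ crosses each other edge at most once.
\end{proof}

Given a graph $J$ and two of its vertices $u,v$, let $J_w$ be $J$ with $w$ additional $uv$-edges. A subgraph attached only at $u$ and $v$ behaves almost like such a set of edges; compare~\cite[Section~1.2]{BLS} and~\cite[Section~4.2]{CGHMW}.

\begin{lemma}\label{lem:replace}
Let $A\subseteq V(G)$ and $J=G-A$, and suppose that every edge leaving $A$ ends at one of two vertices $u,v$ of $J$. Let $w$ be the largest number of edge-disjoint $u$--$v$ paths with all edges in $H_A$. Then
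\[
 \crn(J_w)\le\crn(G)\le\crn(J_w)+|H_A|^2 .
\]
If $|A|=1$, then $\crn(G)=\crn(J_w)$.
\end{lemma}
\begin{proof}
In an optimal drawing of $G$, pick among the $w$ paths one with the fewest crossings with $J$. Replacing $A$ and $H_A$ by a bundle of $w$ edges along it proves the first inequality.

By the same argument, $J_w$ has an optimal drawing in which the added edges form a bundle. Menger's theorem splits $A\cup\{u,v\}$ into two sides, containing $u$ and $v$ respectively, with exactly $w$ edges of $H_A$ between them. Draw the sides very near $u$ and $v$, at the two ends of the bundle and without crossing $J$, and draw these $w$ edges in place of the bundle. (If $w=0$, any free places near $u$ and $v$ will do.) Lemma~\ref{lem:basic}(i) gives the second inequality. If $A=\{z\}$, pinch the bundle to a point $z$ near $v$, where $v$ is named so that $z$ has exactly $w$ edges to $u$. Any remaining $zv$-edges can be added without crossings.
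\end{proof}

The Crossing Lemma~\cite{ACNS,Leighton}, in the form proved in~\cite{AZ}, says that a simple graph with $n$ vertices and $m\ge4n$ edges has crossing number at least $m^3/(64n^2)$.

\begin{lemma}\label{lem:min}
Let $k\ge1$ and $c\ge0$, and let $G$ be a $k$-crossing-critical graph with $\crn(G)>\tfrac32k+c$ whose number $n$ of vertices is as small as possible. Then every vertex has at least three distinct neighbours, $|E(G)|\le40n$ and $\crn(G)\le120n$.
\end{lemma}
\begin{proof}
Suppose the edges at a vertex $z$ consist of $w\ge0$ edges to $u$ and at least $w$ edges to $v$. Put $G'=(G-z)_w$. Lemma~\ref{lem:replace} gives $\crn(G')=\crn(G)$. It also gives $\crn(G'-e')=\crn(G-e)<k$ for every edge $e'$ of $G'$, where $e=e'$ if $e'$ belongs to $G-z$, and $e$ is a $uz$-edge otherwise. So $G'$ contradicts the choice of $G$.

Suppose $G$ has three parallel edges, so that $G=J_3$ for some $J$. Draw $J_2$ with fewer than $k$ crossings, and replace its two added edges by a bundle of three along the one that crosses $J$ less often. Then $\crn(G)<\tfrac32k$, a contradiction. Hence $|E(G)|\le2m$, where $m$ is the number of edges of the underlying simple graph.

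By Lemma~\ref{lem:basic}(ii), $\crn(G)<k+2m<\tfrac23\crn(G)+2m$, so $\crn(G)<6m$. The Crossing Lemma now shows that $m<4n$ or $m^2<384n^2$. In both cases $m\le20n$, and the two bounds follow.
\end{proof}

\section{A small set and its neighbours}\label{sec:small}

We use the separator theorem of Lipton and Tarjan in the following form~\cite[Theorem~2]{LT}: for every $t\ge1$, a planar graph with $N$ vertices has a set of $O(N/\sqrt t)$ vertices whose deletion leaves components with at most $t$ vertices each. All implied constants in this section are absolute.

\begin{lemma}\label{lem:small}
There is an absolute constant $r$ for which the following holds. Every graph $G$ with $n\ge1$ vertices, at most $40n$ edges and $\crn(G)\le120n$ has a connected set $A$ with $|H_A|\le r$ and a set $T$ of at most two vertices outside $A$ such that fewer than $|A|/25$ edges of $\partial A$ have no end in $T$.
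\end{lemma}
\begin{proof}
Turn the crossings of an optimal drawing of $G$ into vertices of degree four. The resulting plane graph $G^\times$ has $O(n)$ vertices and edges. Let $q\ge4$ be a large integer constant.

\step{A gap in the degrees.}
The $q$ intervals $(D,D^5]$ with $D=q^{5^i}$ and $0\le i<q$ are disjoint. We can therefore fix one such $D$ for which the vertices with degree in $(D,D^5]$ have degree sum $O(n/q)$. Put these vertices in a set $S$. Apply the separator theorem with $t=D^4$ to the subgraph of $G^\times$ induced by the vertices of degree at most $D$, and add the $O(n/D^2)$ deleted vertices to $S$. Since $D\ge q$, both the size and the degree sum of $S$ are $O(n/q)$.

Let $B$ be the set of vertices of degree greater than $D^5$. Then $B\subseteq V(G)$ and $|B|=O(n/D^5)$. Each component of $G^\times-S-B$ has at most $D^4$ vertices, all of degree at most $D$ in $G^\times$.

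\step{Choosing a component.}
Call such a component \emph{good} if it has at most two neighbours in $B$, and let $p$ be the number of the others. Contract each of these $p$ components to a vertex and keep one edge from it to each of its neighbours in $B$. This gives a simple bipartite planar graph, so $3p\le2(p+|B|)$ by Euler's formula. The $p$ components thus contain at most $2|B|D^4=O(n/q)$ vertices.

Together, then, the good components contain $n-O(n/q)$ vertices of $G$ and send $O(n/q)$ edges of $G^\times$ to $S$. If $q$ is large enough, some good component $K$ sends fewer than $|A|/25$ edges to $S$, where $A=V(K)\cap V(G)$. Let $T$ be the set of neighbours of $K$ in $B$. Note that $A\ne\emptyset$ and $|H_A|\le D^5\le r$, where $r=q^{5^q}$.

\step{Returning to $G$.}
Follow an edge of $\partial A$ from its end in $A$ to the first vertex of $G^\times$ outside $K$. This vertex is in $S$ or in $T$, and in the second case it is the other end of the edge. Distinct edges of $G$ use distinct edges of $G^\times$, so fewer than $|A|/25$ edges of $\partial A$ have no end in $T$. By averaging, the same is true of some component of $G[A]$, and we replace $A$ by its vertex set.
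\end{proof}

\section{Putting an edge back}\label{sec:redraw}

We prove Theorem~\ref{thm:main} with $c=r^2$. Suppose it fails for some $k$. \emph{From now on, $G$ is a counterexample as in Lemma~\ref{lem:min}, the sets $A$ and $T$ are given by Lemma~\ref{lem:small}, and $J=G-A$.} By Lemma~\ref{lem:basic}(i), we reach a contradiction whenever we draw $G$ with at most $\tfrac32k$ crossings that involve an edge of $J$. Crossings within $H_A$ can be ignored.

\begin{lemma}\label{lem:redraw}
Let $f=ub$ be an edge with $u\in A$, and let $F=G[A\cup\{b\}]$.
\begin{enumerate}
\item There are no two edge-disjoint $u$--$b$ paths in $F-f$.
\item Let $b\notin A$, and let $Y\subseteq A$ be a connected set containing $u$. Suppose that the only edges of $F$ leaving $Y$ are $f$ and an edge $g$ to a vertex $p\in A\setminus Y$, and that $F-Y$ has two edge-disjoint $p$--$b$ paths. Then at least two edges join $Y$ to vertices outside $F$.
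\end{enumerate}
\end{lemma}
\begin{proof}
Suppose (i) or (ii) fails, and draw $G-f$ with fewer than $k$ crossings. The two paths in question are edge-disjoint and use only edges of $H_A\setminus\{f\}$, so one of them, $P$, crosses $J$ fewer than $k/2$ times. The inner vertices of $P$ lie in $A$, so an edge drawn along $P$ also crosses $J$ fewer than $k/2$ times. In (i), drawing $f$ along $P$ gives the contradiction.

In (ii), at most one edge $h$ joins $Y$ to a vertex outside $F$. Erase $Y$ and all its incident edges. Redraw $G[Y]$ and $g$ in a small disc around $p$ that avoids $J$ (Figure~\ref{fig:slide}). If $h$ exists, take a path that starts at $p$ with $g$, runs through $Y$ and ends with $h$, and draw $h$ along the old position of this path. All edges of this path were erased, so the number of crossings with $J$ has not increased. As $u$ now lies next to $p$, we can draw $f$ along $P$, with the same contradiction.
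\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},font=\small,thick]
\foreach \s in {0,7.6}{
 \begin{scope}[xshift=\s cm]
  \draw[gray,thin] (.6,-.55)--(.7,.55) (2.35,-.55)--(2.45,.55);
  \draw (0,0)--(3.6,0);
  \draw (3.6,0) to[bend left=50] (6,0);
  \draw (3.6,0) to[bend right=50] (6,0);
  \node[dot] at (0,0) {};
  \node[dot,label=below:$p$] at (3.6,0) {};
  \node[dot,label=right:$b$] at (6,0) {};
  \node at (4.8,.28) {$P$};
 \end{scope}}
\filldraw[fill=gray!15] (1.5,0) ellipse (.55 and .4);
\node at (1.5,0) {$Y$};
\node at (.3,.25) {$h$};
\node at (3,.22) {$g$};
\draw[dashed] (10.85,.1) .. controls (11.7,1) and (13.1,1) .. (13.6,0);
\filldraw[fill=gray!15] (10.8,0) circle (.16);
\node at (10.7,-.42) {$Y$};
\node at (9.1,.25) {$h$};
\node at (12.3,1.02) {$f$};
\end{tikzpicture}
\caption{Left: a drawing of $G-f$, with edges of $J$ in grey. Right: $Y$ has moved next to $p$, the edge $h$ has taken over the old route, and $f$ follows $P$.}
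\label{fig:slide}
\end{figure}

\section{Counting the boundary edges}\label{sec:count}

In this section we show that $|\partial A|<|A|/5$. The main task is to bound the number of edges from $A$ to a vertex of $T$.

\begin{lemma}\label{lem:third}
If a vertex $b\notin A$ is joined to $A$ by $\mu\ge3$ edges, then $|\partial A|\ge3\mu$.
\end{lemma}
\begin{proof}
Let $F=G[A\cup\{b\}]$, and let $f=ub$ be one of the $\mu$ edges. By Lemma~\ref{lem:redraw}(i) and Menger's theorem, some subset of $A$ contains $u$ and is left by at most two edges of $F$. Let $Y_f$ be a maximal such set. We have $Y_f\ne A$ because $\mu\ge3$. As $A$ is connected, the edges of $F$ leaving $Y_f$ are exactly $f$ and one edge $g_f$ to a vertex $p\in A\setminus Y_f$. Every component of $G[Y_f]$ sends an edge to $A\setminus Y_f$, so $Y_f$ is connected.

\step{Each $Y_f$ sends at least two edges out of $F$.}
By Lemma~\ref{lem:redraw}(ii), it is enough to find two edge-disjoint $p$--$b$ paths in $F-Y_f$. If there are none, Menger's theorem gives a set $X\subseteq A\setminus Y_f$ that contains $p$ and is left by at most one edge of $F-Y_f$. In $F$, only this edge and $f$ can leave $X\cup Y_f$, contrary to the maximality of $Y_f$.

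\step{The sets $Y_f$ are disjoint.}
Of the $\mu$ edges, only $f$ has an end in $Y_f$. Since $\mu\ge3$, for $f\ne f'$ the three sets $Y_f\setminus Y_{f'}$, $Y_{f'}\setminus Y_f$ and $A\setminus(Y_f\cup Y_{f'})$ are therefore nonempty. If $Y_f\cap Y_{f'}$ were nonempty too, the connected graph $G[A]$ would need at least three edges between these four sets. But every such edge leaves $Y_f$ or $Y_{f'}$, and so is $g_f$ or $g_{f'}$.

\smallskip
Thus $\partial A$ contains at least $2\mu$ edges besides the $\mu$ edges at $b$.
\end{proof}

\begin{lemma}\label{lem:three}
The set $A$ has at least three outside neighbours.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:replace} applies to $A$, with isolated vertices added as $u$ or $v$ if necessary. One of $u,v$ receives at least half of $\partial A$, and hence at most two edges of $\partial A$ by Lemma~\ref{lem:third}. So $w\le2$. Choose $w$ edge-disjoint $u$--$v$ paths in $H_A$ with as few edges as possible, and direct them from $u$ to $v$. Their union has no directed cycle, since removing one would leave an integral flow of value $w$ on fewer edges.

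Suppose these paths cover $H_A$. Each vertex of $A$ has at least three neighbours, so $w=2$ and both paths visit all of $A$. They do so in the same order, as there is no directed cycle. But then each vertex of $A$ has only two neighbours.

Hence the paths miss an edge $f\in H_A$, and the graph $J_w$ is the same for $G-f$ as for $G$. Applying Lemma~\ref{lem:replace} to both graphs gives $\crn(G)\le\crn(J_w)+r^2\le\crn(G-f)+r^2<k+c$, a contradiction.
\end{proof}

Let $s$ be the number of edges of $\partial A$ with no end in $T$. Then $s<|A|/25$ by the choice of $A$, and $s\ge1$ by Lemma~\ref{lem:three}. Lemma~\ref{lem:third} gives $|\partial A|\le s+2\max\{2,|\partial A|/3\}$, and therefore
\begin{equation}\label{eq:upper}
 |\partial A|\le\max\{s+4,\,3s\}\le5s<|A|/5 .
\end{equation}

\section{Chordless graphs and the lower bound}\label{sec:chordless}

A simple graph is \emph{chordless} if no edge joins two nonconsecutive vertices of a cycle. It is classical that $2$-connected chordless graphs have many vertices of degree two; see Dirac~\cite{Dirac}, Plummer~\cite{Plummer} and Oxley~\cite{Oxley}. We include a proof of the version we need.

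\begin{lemma}\label{lem:chordless}
Let $Q$ be a connected simple chordless graph with at least two vertices, of which $\ell$ have degree at most two. Then $|E(Q)|-|V(Q)|+1\le2\ell-4$.
\end{lemma}
\begin{proof}
This holds for a single edge and for cycles. If $Q$ has a cut vertex, split it into two smaller connected graphs sharing only that vertex, and use induction: the left-hand sides add up, and the corresponding counts satisfy $\ell\ge\ell_1+\ell_2-2$.

Now let $Q$ be $2$-connected and not a cycle. An \emph{ear} of a subgraph is a path that has only its two distinct ends in common with it. Every $2$-connected proper subgraph of $Q$ grows into $Q$ by adding ears one at a time, and stays $2$-connected throughout~\cite[Section~3.1]{Diestel}. Any two vertices of a $2$-connected graph lie on a cycle, so the last ear cannot be a single edge, which would be a chord. It therefore has an inner vertex, and this vertex has degree two in $Q$. Thus no $2$-connected proper subgraph contains all $\ell$ vertices of degree two.

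In particular no cycle contains them all, so $\ell\ge3$. Start with a cycle through two of them. As long as one of the others is missing, add an ear through it, which exists by Menger's theorem. After at most $\ell-2$ ears we have all of $Q$. Each ear adds one more edge than it adds vertices, so $|E(Q)|-|V(Q)|+1\le\ell-1\le2\ell-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the simple graph underlying $G[A]$. It is connected, it has $|A|>25s\ge25$ vertices, and it is chordless by Lemma~\ref{lem:redraw}(i). Every vertex has at least three neighbours in $G$. Hence $2|E(Q)|\ge3|A|-|\partial A|$, and at most $|\partial A|$ vertices have degree at most two in $Q$. By Lemma~\ref{lem:chordless},
\[
 \tfrac12\bigl(|A|-|\partial A|\bigr)\le|E(Q)|-|A|<2|\partial A| .
\]
So $|\partial A|>|A|/5$, contradicting~\eqref{eq:upper}.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} follows from two estimates on the boundary of one small set. The simplification has a cost in the additive constant: the pigeonhole step in Lemma~\ref{lem:small} makes our $c$ much larger than the one that can be extracted from~\cite{CGHMW}. The proof of that lemma works with any positive constants in place of $40$, $120$ and $1/25$, so it may also be of use for factors below $\tfrac32$. These would require stronger redrawing arguments than Lemma~\ref{lem:redraw}.

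\end{document}
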